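\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\def\M{\overline{M}}
\def\fS{\mathfrak{S}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}
\title{Asymptotic study of the Betti numbers of $\M_{0,n}/\fS_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Betti numbers of the moduli space of stable rational curves with $n$ unordered marked points are asymptotically normal, as conjectured by Choi and Kiem. We also prove that for all sufficiently large $n$ the whole sequence of even Betti numbers is log-concave. This establishes a conjecture of Choi, Kiem and Lee up to finitely many values of $n$. Both results extend to $\M_{0,n+1}/\fS_n$, to the quotient of the Fulton--MacPherson space $\PP^1[n]$, and to the multiplicities of the irreducible representation $(n-|\mu|,\mu)$ for every fixed partition $\mu$. The proofs use the subcriticality method for unlabelled graph classes, which we make uniform in a regime where subcriticality degenerates.
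\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of the moduli space $\M_{0,n}$ of stable rational curves with $n$ \emph{labelled} points have been known recursively since the work of Keel~\cite{Ke} and Manin~\cite{Ma}. Aluffi, Chen and Marcolli~\cite{ACM} proved that they are asymptotically log-concave in each fixed degree, and conjectured that the Poincar\'e polynomial is real-rooted; see~\cite{BK} for a proof. Choi and Kiem~\cite{CK} showed that they are asymptotically normal, as are those of the Fulton--MacPherson space $\PP^1[n]$.

The \emph{unlabelled} spaces, that is, the quotients by the symmetric group $\fS_n$, are less well understood. Choi, Kiem and Lee~\cite{CKL2} conjectured that the even Betti numbers of $\M_{0,n}/\fS_n$ and $\M_{0,n+1}/\fS_n$ are log-concave, and proposed equivariant refinements. They proved the inequality in each fixed degree, for $n$ large in terms of that degree. Choi and Kiem~\cite{CK} conjectured that asymptotic normality passes to the quotients. Real-rootedness fails here (see Lemma~\ref{lem:small}), so the usual route to both properties is closed. To our knowledge, the fixed-degree results of~\cite{CKL2} are the closest to ours.

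In this paper we treat all degrees at once. Let $X_n$ be $\M_{0,n}$, $\M_{0,n+1}$ or $\PP^1[n]$, with $\fS_n$ permuting $n$ of the points. Fix a partition $\mu$ of $m\ge0$, and let $b_{n,k}$ be the multiplicity in $H^{2k}(X_n;\mathbb{Q})$ of the irreducible representation indexed by $(n-m,\mu)$. For $\mu=\emptyset$ these are the Betti numbers of $X_n/\fS_n$. We show in Theorem~\ref{thm:clt} that, uniformly in $k$,
\[
\frac{b_{n,k}}{\sum_j b_{n,j}}=\frac{1}{\sqrt{2\pi vn}}\Big(e^{-(k-n/2)^2/(2vn)}+o(1)\Big),
\]
where $v\approx0.151$ depends neither on $X_n$ nor on $\mu$. This settles the conjecture of Choi and Kiem. Our main result, Theorem~\ref{thm:lc}, is that
\[
b_{n,k}^2\ \ge\ b_{n,k-1}\,b_{n,k+1}\qquad\text{for all $k$ and all $n\ge n_0(\mu)$.}
\]
We do not compute $n_0$, so the log-concavity conjecture remains open for finitely many $n$. We do not address equivariant log-concavity in the sense of tensor products.

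The method comes from the study of subcritical graph classes by Drmota, Fusy, Kang, Kraus and Ru\'e~\cite{DFKKR}. For a tree-like class they single out the first variable $s_1$ of the cycle index sum, and show that the terms coming from non-trivial symmetries are analytic at the dominant singularity. The rooted series then has a square-root expansion, and the unrooted series is controlled through its derivative in $s_1$. We apply this scheme, together with their criterion for a positive variance, to the cycle index sums of the cohomology.

This handles the degrees $k$ proportional to $n$. For $k=o(n)$ the weight marking the degree has to tend to $0$. The dominant singularity then approaches the unit circle, where the symmetry terms become singular too. The new step is a rescaling under which a gap between the two survives and the equation converges to that of Cayley trees. Log-concavity then follows by exponential tilting and Fourier inversion, as in the work of Odlyzko and Richmond~\cite{OR} on convolution powers.

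\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:pre} recalls the equations for the cycle index sums. Section~\ref{sec:tools} formulates the analytic estimates that we need and derives their consequences. The estimates are proved in Section~\ref{sec:pos} for a positive weight and in Section~\ref{sec:zero} for a vanishing weight. Limit laws follow in Section~\ref{sec:limit} and log-concavity in Section~\ref{sec:lc}. The constants are evaluated in Section~\ref{sec:const}.

\section{Moduli spaces, tree-decomposition, and counting}\label{sec:pre}

\subsection{Cycle index sums and multiplicities}
Each $X_n$ is smooth and projective, and has no odd cohomology~\cite{FM,Ke}. If $d$ is its dimension, Poincar\'e duality gives $b_{n,k}=b_{n,d-k}$. Write $c_i(\pi)$ for the number of $i$-cycles of a permutation $\pi$. The \emph{cycle index sum} of the family $(X_n)$ is
\[
Z=\sum_n\frac1{n!}\sum_{\pi\in\fS_n}\sum_k \mathrm{tr}\big(\pi\mid H^{2k}(X_n)\big)\,t^k\prod_i s_i^{c_i(\pi)} .
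\]
Table~\ref{tab:spaces} names the three series and lists an exponent $\beta$ used throughout. By convention we add the terms $1+s_1$ to $E$ and the term $1$ to $R$.

\begin{table}[htb]
\begin{tabular}{c|c|c|c|c}
$X_n$ & range & $Z$ & $d$ & $\beta$\\ \hline\hline
$\M_{0,n}$ & $n\ge3$ & $P$ & $n-3$ & $5/2$\\
$\M_{0,n+1}$ & $n\ge2$ & $E$ & $n-2$ & $3/2$\\
$\PP^1[n]$ & $n\ge1$ & $R$ & $n$ & $3/2$
\end{tabular}
\medskip
\caption{The three families.}\label{tab:spaces}
\end{table}

We use the specialisation
\[
s_i=z^ie^{\eps_i},\qquad \eps=(\eps_1,\dots,\eps_{m+1}),\qquad \eps_i=0\ \text{ for } i>m+1,
\]
and write $Z_n(t,\eps)=[z^n]Z$ and $|\eps|=\max_i|\eps_i|$. For $n\ge 2m$ the character indexed by $(n-m,\mu)$ is a polynomial $q_\mu(c_1,\dots,c_m)$ that does not depend on $n$~\cite[I.7, Example 14]{Mac}. This polynomial is a positive multiple of $c_1^m$ plus terms of total degree less than $m$. By orthogonality of characters,
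\begin{equation}\label{eq:mult}
B_n(t):=\sum_k b_{n,k}t^k=q_\mu(\partial_{\eps_1},\dots,\partial_{\eps_m})\,Z_n(t,\eps)\big|_{\eps=0}.
\end{equation}

\subsection{Tree-decomposition of a stable curve}
For a series $f$ in $t,s_1,s_2,\dots$, let $f^{[i]}$ be obtained by the substitutions $t\mapsto t^i$ and $s_j\mapsto s_{ij}$. Define $h_r[f]$ by
\[
\sum_{r\ge0}h_r[f]\,y^r=\exp\Big(\sum_{i\ge1}y^if^{[i]}/i\Big),
\]
and put $A=E-1-s_1$ and $L=1+t+ts_1$.

The decomposition of a stable curve along its dual tree gives the following known equations. They go back to Getzler~\cite{Ge1,Ge2}. For $E$ and $P$ we use the form given by Choi, Kiem and Lee~\cite{CKL1,CKL2}.

\begin{thm}\label{thm:known}
Let $F=s_1+\cdots$ be the series determined by
\begin{equation}\label{eq:F}
F=s_1+\sum_{r\ge3}(t+t^2+\dots+t^{r-2})\,h_r[F].
\end{equation}
Then
\begin{gather}
E=\exp\Big(\sum_{i\ge1}F^{[i]}/i\Big),\qquad R=\exp\Big(\sum_{i\ge1}(1+t^i)F^{[i]}/i\Big),\label{eq:ER}\\
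(1+t)P=A-h_2[s_1]-\tfrac t2\big(A^2-A^{[2]}\big).\label{eq:P}
\end{gather}
\end{thm}

The series $F$ has non-negative coefficients, and $[z^n]F$ has degree at most $n$ in $t$. Summing the geometric progressions in~\eqref{eq:F} gives
\begin{equation}\label{eq:closed}
\exp\Big(\sum_{i\ge1}t^iF^{[i]}/i\Big)=t^2E+(1-t)L .
\end{equation}
Differentiation in $s_1$ corresponds to restriction from $\fS_n$ to $\fS_{n-1}$. Hence $\partial P/\partial s_1=A$, that is,
\begin{equation}\label{eq:unroot}
\partial_{\eps_1}P=s_1A .
\end{equation}

We need two exact facts about small degrees. Part (i) is due to Bergstr\"om and Minabe~\cite{BM} in the case of $\M_{0,n}$; for part (ii) compare~\cite{CKL2}. Let $\ell$ be the number of parts of $\mu$.

\begin{lem}\label{lem:small}
\emph{(i)} If $k<\ell$, then $b_{n,k}=0$.

\emph{(ii)} For $X_n=\M_{0,n}$ and $\mu=\emptyset$,
\[
b_{n,0}=1,\qquad b_{n,1}=\lfloor (n-2)/2\rfloor,\qquad b_{n,2}=\lfloor (n-3)^2/4\rfloor .
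\]
In particular $b_{n,1}^2\ge b_{n,0}b_{n,2}$, with equality for odd $n$.
\end{lem}

\begin{proof}
(i) Say that a representation has height at most $j$ if all its irreducible constituents have at most $j$ rows. Height is subadditive under induction products. We claim that $[t^k]F$ has height at most $k$ for $k\ge1$. Suppose this holds up to $k=j$. From $h_r[F]=\sum_i h_i[s_1]\,h_{r-i}[F-s_1]$ we see that $[t^j]h_r[F]$ has height at most $j+1$, and then~\eqref{eq:F} gives the claim for $j+1$.

It follows that the coefficients of $t^k$ in $E=\sum_r h_r[F]$ and in $R=E\sum_r t^rh_r[F]$ have height at most $k+1$. The same holds for $P$ by~\eqref{eq:P}, because $(A^2-A^{[2]})/2$ is the character of a representation. The partition $(n-m,\mu)$ has $\ell+1$ rows, which proves (i).

(ii) Put $\eps=0$, $H=1/(1-z)$ and $H_2=1/(1-z^2)$. Theorem~\ref{thm:known} gives successively
\begin{align*}
F&=z+tz^3H+t^2(z^4H+z^5H^2)+O(t^3),\\
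A&=z^2H+tz^3H^2+t^2(z^4H^2+z^5H^3+z^6H^2H_2)+O(t^3),\\
\tfrac12(A^2-A^{[2]})&=z^5HH_2+tz^5H^3+O(t^2),\\
P&=z^3H+tz^4HH_2+t^2z^5H^2H_2+O(t^3).\qedhere
\end{align*}
\end{proof}

By Newton's inequalities, part (ii) shows that the Poincar\'e polynomial of $\M_{0,n}/\fS_n$ is not real-rooted for large $n$.

\section{Tools for the uniform analysis}\label{sec:tools}

\subsection{Singular expansions in scaled variables}
Fix $\tau_*\in[0,1]$. The \emph{weight} $\tau$ ranges over the points of $(0,1]$ that are sufficiently close to $\tau_*$. We use the variables
\[
t=\tau e^{\lambda},\qquad z=e^{-\tau w},\qquad N=n\tau,
\]
so that $z^{-n}=e^{Nw}$. Implied constants may depend on $\tau_*$ and $\mu$, but not on $\tau$ or $n$. A family of functions indexed by $\tau$ is \emph{stable} at a point if its members are analytic on a common neighbourhood of that point and converge uniformly there as $\tau\to\tau_*$.

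A \emph{singularity function} is a family $\Lambda(\lambda,\eps)$ that is stable at $(0,0)$, is real for real arguments, and has a limit $\Lambda^*$ satisfying
\begin{equation}\label{eq:pos}
\partial_\lambda^2\Lambda^*(0,0)>0,\qquad \partial_{\eps_1}\Lambda^*(0,0)>0 .
\end{equation}
We say that $Z$ has an \emph{expansion of order $\kappa$} along $\Lambda$ if
\[
tZ=a_0(w,\lambda,\eps)+a_1(w,\lambda,\eps)\,(w-\Lambda)^{\kappa},
\]
where $a_0$ and $a_1$ are stable at $(\Lambda^*(0,0),0,0)$ and the limit of $a_1$ is non-zero there. The next lemma is the unrooting step of~\cite[Section 5]{DFKKR} in these variables.

\begin{lem}\label{lem:unroot}
Suppose that $E$ has an expansion of order $1/2$ along $\Lambda$, and that $t^2A^{[2]}$ is stable at the same point. Then $P$ has an expansion of order $3/2$ along $\Lambda$.
\end{lem}

\begin{proof}
Let $a_0,a_1$ be the coefficients in the expansion of $E$. By~\eqref{eq:P} we have $tP=\hat a_0+\hat a_1(w-\Lambda)^{1/2}$ with $\hat a_0,\hat a_1$ stable. By~\eqref{eq:unroot} the derivative of $tP$ in $\eps_1$ is bounded. Since $\partial_{\eps_1}\Lambda\ne0$, the function $\hat a_1$ must vanish on $w=\Lambda$. Thus $\hat a_1=(w-\Lambda)\hat a_2$ with $\hat a_2$ stable. Comparing the coefficients of $(w-\Lambda)^{1/2}$ in~\eqref{eq:unroot} gives $-\frac32\hat a_2\,\partial_{\eps_1}\Lambda=s_1a_1$ on $w=\Lambda$. So the limit of $\hat a_2$ is non-zero.
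\end{proof}

\subsection{Local limit laws and second differences}

\begin{definition}\label{def:reg}
The series $Z$ is \emph{regular at $\tau_*$} if there is a singularity function $\Lambda$ for which the following hold when $N\ge1$.
\begin{itemize}
\item[(a)] Uniformly for $(\lambda,\eps)$ in a complex neighbourhood of $(0,0)$,
\[
Z_n(\tau e^\lambda,\eps)=N^{-\beta}e^{N\Lambda(\lambda,\eps)}\big(C(\lambda,\eps)+O(1/N)\big),
\]
where $C$ is stable and has a non-zero limit at $(0,0)$.
\item[(b)] For every small $\theta_0>0$ there is $\eta>0$ such that
\[
Z_n(\tau e^{i\theta},\eps)=O\big(e^{N(\Lambda(0,0)-\eta)}\big)
\]
uniformly for $\theta_0\le|\theta|\le\pi$, $|\eps|\le\eta$ and $|\tau-\tau_*|\le\eta$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:fourier}
Let $Z$ be regular at $\tau_*$, and let $\tau\to\tau_*$ and $N\to\infty$. Put
\[
p_j=\frac{b_{n,j}\tau^j}{B_n(\tau)},\qquad a=N\partial_\lambda\Lambda(0,0),\qquad \sigma^2=N\partial_\lambda^2\Lambda(0,0).
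\]
Then $B_n(\tau)\sim cN^{m-\beta}e^{N\Lambda(0,0)}$ for some $c>0$. The distribution $(p_j)$ has variance $\sigma^2+O(1)$, and uniformly in $j$,
\begin{equation}\label{eq:llt}
\sigma\sqrt{2\pi}\,p_j=e^{-(j-a)^2/(2\sigma^2)}+o(1).
\end{equation}
If moreover $a$ is an integer $k$, then
\begin{equation}\label{eq:second}
1-\frac{b_{n,k-1}\,b_{n,k+1}}{b_{n,k}^2}\sim\frac1{\sigma^2}.
\end{equation}
\end{lem}

\begin{proof}
The error term in (a) is analytic, so by Cauchy's estimates it may be differentiated on a smaller neighbourhood. Apply~\eqref{eq:mult}. A factor $N^m$ arises only when $m$ derivatives in $\eps_1$ all fall on the exponential. Hence
\begin{equation}\label{eq:quasi}
B_n(\tau e^\lambda)=N^{m-\beta}e^{N\Lambda(\lambda,0)}\big(D(\lambda)+O(1/N)\big),
\end{equation}
where $D$ is a positive multiple of $C\,(\partial_{\eps_1}\Lambda)^m$ at $\eps=0$. By~\eqref{eq:pos} the limit of $D(0)$ is non-zero. This gives the estimate for $B_n(\tau)$. Differentiating the logarithm of~\eqref{eq:quasi} twice gives the variance.

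Let $\psi(\theta)=e^{-ia\theta}B_n(\tau e^{i\theta})/B_n(\tau)$, and note that $\sigma^2\asymp N$. By~\eqref{eq:quasi} and Taylor's formula, $\psi(y/\sigma)\to e^{-y^2/2}$ for fixed $y$. For the same reason $\psi(\theta)=O(e^{-\sigma^2\theta^2/4})$ on $|\theta|\le\theta_0$ if $\theta_0$ is small. On $\theta_0\le|\theta|\le\pi$, condition (b) and Cauchy's estimates in $\eps$ give $\psi(\theta)=O(N^\beta e^{-\eta N})$. Therefore $\psi(\theta)=O(e^{-c'\sigma^2\theta^2})$ on $[-\pi,\pi]$ for some $c'>0$. Fourier inversion and dominated convergence now give~\eqref{eq:llt}.

If $a=k$, then $p_{k+j}=\frac1{2\pi}\int_{-\pi}^\pi\psi(\theta)e^{-ij\theta}\,d\theta$. After symmetrising,
\[
p_k^2-p_{k-1}p_{k+1}=\frac1{4\pi^2}\iint\psi(\theta)\psi(\theta')\big(1-\cos(\theta-\theta')\big)\,d\theta\,d\theta'.
\]
By dominated convergence, $\sigma^4$ times this quantity tends to
\[
\frac1{4\pi^2}\iint_{\mathbb{R}^2}e^{-(y^2+y'^2)/2}\,\frac{(y-y')^2}{2}\,dy\,dy'=\frac1{2\pi}.
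\]
Dividing by $p_k^2\sim1/(2\pi\sigma^2)$ gives~\eqref{eq:second}, because the powers of $\tau$ cancel.
\end{proof}

\section{Subcriticality: the case of a positive weight}\label{sec:pos}

In this section $0<\tau_*\le1$, and $\rho_*$ is the radius of convergence of $z\mapsto F(z,\tau_*,0)$.

\subsection{Analyticity of the symmetry terms}
In the right-hand side of~\eqref{eq:F}, replace $F^{[1]}$ by a variable $y$ and regard $F^{[2]},F^{[3]},\dots$ as known functions. The equation becomes $F=\Phi(F;z,t,\eps)$. The next lemma says that it is subcritical in the sense of~\cite{DFKKR}.

\begin{lem}\label{lem:sub}
We have $0<\rho_*<1$. There are $\delta>0$ and $r_0<1$ such that, for $|z|\le\rho_*e^\delta$, $|t|\le\tau_*e^\delta$ and $|\eps|\le\delta$, the functions $F^{[i]}$ with $i\ge2$ are analytic and $O(r_0^i)$. On this domain $\Phi$ is analytic, and it is entire in $y$.
\end{lem}

\begin{proof}
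At $\eps=0$ the series $F$ counts, by leaves, rooted trees in which every inner vertex has some number $r\ge3$ of children and carries one of $r-2$ marks. Their number grows at most exponentially, so $\rho_*>0$. Since $h_r[F]$ dominates $z^{r-1}F$ coefficient-wise, $F$ dominates $z+tz^2F/(1-z)$. This forces $\rho_*<1$.

The coefficient $[z^n]F$ has degree at most $n$ in $t$, and total degree at most $n$ in the variables $e^{\eps_j}$. As $\tau_*^i\le\tau_*$, on the stated domain we get
\[
|F^{[i]}|\le F(r_0^i,\tau_*,0),\qquad r_0=\rho_*e^{3\delta}.
\]
Choose $\delta$ so that $r_0^2<\rho_*$ and $r_0e^{2\delta}<1$. Then $F^{[i]}=O(r_0^i)$ for $i\ge2$. The series $\sum_re^{2\delta r}h_r(y,F^{[2]},\dots)$ therefore converges absolutely and locally uniformly in $y$. Since $t+\dots+t^{r-2}=O(e^{2\delta r})$, so does the series defining $\Phi$.
\end{proof}

\subsection{Asymptotic estimate}

\begin{lem}\label{lem:regpos}
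The series $P$, $E$ and $R$ are regular at $\tau_*$.
\end{lem}

\begin{proof}
First take $t=\tau_*$, $\eps=0$ and $0<z<\rho_*$. The inequality $F\ge\tau_*F^3/6$ shows that $F$ is finite at $\rho_*$. The identity $F_z=\Phi_z+\Phi_yF_z$ shows that $\Phi_y<1$. By Lemma~\ref{lem:sub}, Pringsheim's theorem and the implicit function theorem, $\Phi_y=1$ at $z=\rho_*$. There we also have $\Phi_z>0$ and $\Phi_{yy}>0$. The standard theorem on such equations (\cite[Section 3.2]{DFKKR}, \cite[Section 2.2]{Dr}) gives
\[
F=f_0(z,t,\eps)-f_1(z,t,\eps)\sqrt{1-z/\rho(t,\eps)}
\]
near $(\rho_*,\tau_*,0)$, with $f_0,f_1,\rho$ analytic and $f_1\ne0$.

Set $\Lambda=-\tau^{-1}\log\rho(\tau e^\lambda,\eps)$. We check~\eqref{eq:pos}. First,
\[
\partial_{\eps_1}\rho=-\Phi_{\eps_1}/\Phi_z=-s_1/\Phi_z<0 .
\]
For the second derivative we use the three-monomial criterion of~\cite[Section 3.3]{DFKKR}, which can be verified directly as follows. At $\eps=0$, regard $\Psi=\Phi/y$ as a function of $(\log y,\log z,\log t)$. It is a positive combination of exponentials. It contains the monomials $ty^2$, $ty^3$ and $tz^2$, whose exponent vectors are linearly independent, so its Hessian is positive definite. Along the singular curve $\xi$, parametrised by $\log t$, we have $\Psi=1$ and $\partial_1\Psi=0$. Differentiating twice gives
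\[
\mathrm{Hess}\,\Psi(\xi',\xi')+\partial_2\Psi\cdot(\log\rho)''=0,
\]
and hence $(\log\rho)''<0$.

By~\eqref{eq:ER} and Lemma~\ref{lem:sub}, $E$ and $R$ have expansions of order $1/2$ along $\Lambda$. By Lemma~\ref{lem:unroot}, $P$ has one of order $3/2$.

Next, at $\eps=0$ the series
\begin{equation}\label{eq:Phiy}
\Phi_y(F)=\sum_{r\ge3}(t+\dots+t^{r-2})h_{r-1}[F]=tA=tz^2+tz^3+t^2z^3+\cdots
\end{equation}
has non-negative coefficients and equals $1$ at $(\rho_*,\tau_*)$. Its first three terms show that $|\Phi_y|<1$ at every other point with $|z|\le\rho_*$ and $|t|=\tau_*$. By the implicit function theorem, $F$ continues analytically in $(z,t,\eps)$ to all these points.

By compactness, for $(t,\eps)$ near $(\tau_*,0)$ the three series are analytic in a fixed disc of radius larger than $\rho_*$, slit from $\rho(t,\eps)$. The uniform transfer theorem~\cite{FO} gives (a).

For $t$ near $\tau_*e^{i\theta}$ with $\theta_0\le|\theta|\le\pi$, no slit is needed. Cauchy's estimate then gives (b) for $E$, $R$ and $(1+t)P$. Near $t=-1$, the factor $1+t$ is removed by applying the maximum principle to the polynomial $P_n(\cdot,\eps)$.
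\end{proof}

For $0<\tau\le1$ write $\rho(\tau)=\rho(\tau,0)$. By (a) this is the common radius of convergence of $P$, $E$ and $R$ at $t=\tau$, $\eps=0$. Define
\[
\alpha(\tau)=-\tau\rho'(\tau)/\rho(\tau),\qquad v(\tau)=\tau\alpha'(\tau).
\]
These functions are continuous, and we have just shown that $v(\tau)>0$.

\section{Subcriticality: the case of a vanishing weight}\label{sec:zero}

Now $\tau_*=0$. We shall see that the dominant singularity lies at distance about $e\tau$ from the unit circle, while the symmetry terms are under control up to distance $\tau$. Put
\[
g(z,\eps)=\exp\Big(\sum_{i\le m+1}\frac{z^i(e^{\eps_i}-1)}{i}\Big),\qquad
u=t\exp\Big(\sum_{i\ge1}\frac{s_i}{i}\Big)=\frac{t\,g(z,\eps)}{1-z}.
\]

\subsection{Analyticity of the symmetry terms}

\begin{lem}\label{lem:maj}
For $t$ small, $|z|\le1-|t|$ and $|\eps|\le1$, the functions $F^{[i]}$ with $i\ge2$ are analytic, and $F^{[i]}=s_i+O(|t|^{i-1})$ uniformly in $i$.
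\end{lem}

\begin{proof}
Let $G=F-s_1$ and $M=e^{2m+2}$. Call a real triple $(z,t,\eps)$ admissible if $0\le z<1$, $0\le t\le(1-z)/(16M)$ and $|\eps|\le1$. We claim that
\[
G\le\frac{4Mt}{1-z}
\]
at all admissible triples.

Iterating~\eqref{eq:F} from $G=0$ produces series that increase coefficient-wise to $G$. So it suffices to show that one iteration preserves the bound. The substitution $f\mapsto f^{[i]}$ preserves admissibility. The bound therefore gives $G^{[i]}\le t^{i-1}/4$ for all $i\ge1$, and $\sum_iG^{[i]}/i<\log 2$. The next iterate is at most
\[
\frac{t}{1-t}\exp\Big(\sum_{i\ge1}\frac{s_i+G^{[i]}}{i}\Big)\le 2t\cdot\frac{M}{1-z}\cdot2 ,
\]
which proves the claim.

For complex arguments we majorise coefficient-wise. If $i\ge2$ and $|z|\le1-|t|$, then $|t|^i/(1-|z|^i)\le|t|^{i-1}$. For small $t$ the claim thus applies to $G^{[i]}$.
\end{proof}

\subsection{Reduction to the tree function}
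Let $T(u)=\sum_{j\ge1}j^{j-1}u^j/j!$ be the tree function. It satisfies $T=ue^T$, is analytic off $[1/e,\infty)$, and has a square-root singularity at $1/e$. Also $T-T^2/2=\sum_{j\ge1}j^{j-2}u^j/j!$. Put
\[
\omega_t(x)=x\,(1-t+tx)^{-1/t},\qquad \omega_0(x)=xe^{1-x}.
\]
This is analytic in $(x,t)$ for bounded $x$ and small $t$. Moreover $1-\omega_t(x)$ has a double zero at $x=1$, because $\omega_t(1)=1$ and
\[
\omega_t'(x)=(1-t)(1-x)(1-t+tx)^{-1/t-1}.
\]

Let $\mathcal Y=\{Y:\operatorname{Re}Y\ge0,\ |1-Y^2|\le3/2\}$. The function $W_0(Y)=T((1-Y^2)/e)$ extends analytically from the interior of $\mathcal Y$ to a neighbourhood of $\mathcal Y$. It solves $\omega_0(W_0)=1-Y^2$, and takes the value $1$ only at $Y=0$. It deforms to a solution of
\[
\omega_t(W_t(Y))=1-Y^2
\]
that is analytic in $(Y,t)$ near $\mathcal Y\times\{0\}$. Away from $Y=0$ this is the implicit function theorem. Near $Y=0$ we invert the analytic function $\sqrt{1-\omega_t(x)}$, which has a simple zero at $x=1$. In particular $W_t'(0)\ne0$ and $W_t(1)=0$.

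\begin{lem}\label{lem:red}
Let $t\ne0$ be small, let $|\eps|\le1$, and put $x=tE/L$. There is a function $K$, analytic for $|z|\le1-|t|$, such that
\[
K=eu\,(1+O(t))
\]
on that disc and $x=W_t(\sqrt{1-K})$ near $z=0$. On the same disc, $A^{[2]}$ is analytic and $O(1/|1-z^2|)$.
\end{lem}

\begin{proof}
Let $U=\sum_{i\ge2}F^{[i]}/i$ and $V=\sum_{i\ge2}t^{i-1}F^{[i]}/i$. Then $x=te^{F+U}/L$, and~\eqref{eq:closed} reads $e^{t(F+V)}=L(1-t+tx)$. Eliminating $F$ near $z=0$ gives
\begin{equation}\label{eq:K}
\omega_t(x)=K:=t\,e^{U-V}L^{1/t-1}.
\end{equation}
Near $z=0$ both $x$ and $K$ are small, which identifies the branch.

By Lemma~\ref{lem:maj}, $te^U=ue^{-s_1}(1+O(t))$ and $V=O(t)$. Also $L^{1/t-1}=e^{1+s_1}(1+O(t))$. This gives the estimate for $K$. Finally, Lemma~\ref{lem:maj} gives
\[
E^{[2]}=\exp\Big(\sum_{i\ge1}s_{2i}/i\Big)(1+O(t))=O(1/|1-z^2|).\qedhere
\]
\end{proof}

By~\eqref{eq:ER}--\eqref{eq:closed}, the three series are expressed through $x$ as follows:
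\begin{equation}\label{eq:inx}
\begin{gathered}
tE=Lx,\qquad tR=L^2x(1-t+tx),\qquad tA=Lx-t-ts_1,\\
(1+t)\,tP=tA-\tfrac12(tA)^2+\tfrac12t^2A^{[2]}-th_2[s_1].
\end{gathered}
\end{equation}

\subsection{Asymptotic estimate}

\begin{lem}\label{lem:regzero}
The series $P$, $E$ and $R$ are regular at $0$. Moreover $\alpha(\tau)\sim e\tau$ and $v(\tau)\sim e\tau$ as $\tau\to0$.
\end{lem}

\begin{proof}
We parametrise discs in the $z$-plane by $w$, with $|\operatorname{Im}w|\le\pi/\tau$.

\emph{The singular expansion.} Let $\Lambda^*(\lambda,\eps)=e^{1+\lambda}g(1,\eps)$. It satisfies~\eqref{eq:pos}, both derivatives being equal to $e$. Restrict $(\lambda,\eps)$ to a small neighbourhood of $(0,0)$ on which $|\Lambda^*-e|<1/10$. By Lemma~\ref{lem:red}, $K\to\Lambda^*/w$ as $\tau\to0$, locally uniformly on $\operatorname{Re}w>3/2$.

By Hurwitz's theorem and the implicit function theorem, $1-K$ has a simple zero $w=\Lambda(\lambda,\eps)$, where $\Lambda$ is stable with limit $\Lambda^*$. It is real for real arguments, by uniqueness. Splitting $W_t$ into its even and odd parts and using~\eqref{eq:inx}, we obtain expansions of order $1/2$ for $E$ and $R$. Since $t^2A^{[2]}=O(\tau)$, Lemma~\ref{lem:unroot} gives an expansion of order $3/2$ for $P$. We check next that these are expansions of the branch continued from $z=0$.

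\emph{Analytic continuation.} We have $K=O(\tau+1/|w|)$ on $\operatorname{Re}w\ge2$. Together with the local uniform convergence, this gives
\[
1-K=(1-\Lambda/w)(1+o(1))\qquad\text{uniformly on }\operatorname{Re}w\ge2 .
\]
Slit the disc $\operatorname{Re}w\ge2$ along the segment from $\Lambda$ towards $w=0$. On the slit disc, $\sqrt{1-K}$ is analytic and differs by $o(1)$ from the principal value of $\sqrt{1-\Lambda/w}$, which lies in $\mathcal Y$. Hence $x=W_t(\sqrt{1-K})$ is analytic and bounded there.

\emph{The outer circle.} By~\eqref{eq:inx}, each of the three series satisfies $tZ=x+O(|x|^2+\tau)$. On the circle $\operatorname{Re}w=2$ we have $K=O(1/|w|)$ and $x=K/e+O(\tau+|K|^2)$. Also $K/e=tg(1,\eps)/(1-z)+O(\tau)$. Therefore
\begin{equation}\label{eq:outer}
\tilde f:=tZ-\frac{t\,g(1,\eps)}{1-z}=O\big(\tau+|w|^{-2}\big).
\end{equation}
So $\int|\tilde f|\,|dw|=O(1)$ along this circle. Without the subtraction we would lose a factor $\log(1/\tau)$, which is too large when $N$ grows slowly.

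\emph{Proof of} (a). Cauchy's formula gives
\[
Z_n(t,\eps)=g(1,\eps)+\frac{\tau}{t}\cdot\frac1{2\pi i}\int\tilde f\,e^{Nw}\,dw,
\]
where the contour follows the circle $\operatorname{Re}w=2$ and the two sides of the slit. The circle contributes $O(e^{2N})$, which is negligible because $\operatorname{Re}\Lambda>5/2$. On the slit we insert the expansion of order $\beta-1$. By Watson's lemma the slit contributes
\[
e^{-\lambda}N^{-\beta}e^{N\Lambda}\Big(\frac{a_1(\Lambda,\lambda,\eps)}{\Gamma(1-\beta)}+O(1/N)\Big).
\]
The error is uniform, because $a_1$ is stable and $\tilde f$ is bounded.

\emph{Proof of} (b). Let $t=\tau e^{i\theta}$ with $\theta_0\le|\theta|\le\pi$. Now $K=e^{1+i\theta}g(1,\eps)/w+o(1)$, uniformly on $\operatorname{Re}w\ge2$. The main term lies in $[1,\infty)$ only when $w$ is on the segment from $0$ to $e^{1+i\theta}g(1,\eps)$. On that segment $\operatorname{Re}w\le e\cos\theta_0+O(|\eps|)$.

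Take $\eta$ small and $|\eps|\le\eta$. For small $\tau$, the function $K$ then stays away from $[1,\infty)$ on the whole disc $\operatorname{Re}w\ge e-2\eta$, and $|K|\le3/2$ there. So $Z$ is analytic on this disc, and~\eqref{eq:outer} holds on its boundary. Cauchy's formula gives $Z_n=O(e^{N(e-2\eta)})$. Since $\Lambda(0,0)\to e$, this proves (b), after decreasing $\eta$ if necessary.

Finally, letting $n\to\infty$ in (a) with $\tau$ fixed shows that $\tau\Lambda(\lambda,0)=-\log\rho(\tau e^\lambda)$ for real $\lambda$. Hence $\alpha(\tau)/\tau=\partial_\lambda\Lambda(0,0)$ and $v(\tau)/\tau=\partial^2_\lambda\Lambda(0,0)$, and both tend to $e$.
\end{proof}

\subsection{Bounded degrees}
For $\mu=\emptyset$ and the two moduli spaces, the following estimate is due to Choi, Kiem and Lee~\cite{CKL2}. Let $D_\mu(k)$ be the dimension of the irreducible representation of $GL_k$ with highest weight $\mu$.

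\begin{lem}\label{lem:fixed}
For fixed $k\ge\ell$, as $n\to\infty$,
\[
b_{n,k}\sim D_\mu(k)\,\frac{(k+1)^{k+1/2-\beta}}{(k!)^2}\,n^k .
\]
\end{lem}

\begin{proof}
Take $|z|=1-1/n$, $|\eps|\le1$ and $|t|=c/n$, with $c$ so small that $|K|\le1/2$ on and inside the circle. Lemma~\ref{lem:red} gives $x=T(u)(1+O(t))$. Let $T_*=T$ for $Z=E$ and $Z=R$, and let $T_*=T-T^2/2$ for $Z=P$. By~\eqref{eq:inx}, up to a polynomial of degree $2$ in $z$,
\[
Z=\frac{T_*(u)}{t}+O\Big(\frac{|t|}{|1-z^2|}\Big).
\]
The error has mean $O(n^{-1}\log n)$ over the circle. Cauchy's formula in $z$ and $t$ gives, uniformly in $\eps$,
\[
[t^k]Z_n=\frac{(k+1)^{k+1/2-\beta}}{k!}\,[z^n]\exp\Big((k+1)\sum_{i\ge1}\frac{s_i}{i}\Big)+O(n^{k-1}\log n).
\]
Now apply~\eqref{eq:mult}. The exponential is the cycle index sum of the representations $(\mathbb{Q}^{k+1})^{\otimes n}$. By Schur--Weyl duality and Weyl's dimension formula, the multiplicity of $(n-m,\mu)$ in $(\mathbb{Q}^{k+1})^{\otimes n}$ is
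\[
D_\mu(k)\prod_{j=1}^k\frac{n-m-\mu_j+j}{j}\sim D_\mu(k)\,\frac{n^k}{k!}.\qedhere
\]
\end{proof}

\section{Limit laws}\label{sec:limit}

By Lemmas~\ref{lem:regpos} and~\ref{lem:regzero}, Lemma~\ref{lem:fourier} applies at every $\tau_*\in[0,1]$, with $a=n\alpha(\tau)$ and $\sigma^2=nv(\tau)$. Put $\gamma=1/\rho(1)$ and $v=v(1)>0$.

\begin{thm}\label{thm:clt}
Let $X_n$ be $\M_{0,n}$, $\M_{0,n+1}$ or $\PP^1[n]$, and let $\mu$ be a fixed partition of $m$. There is a constant $c>0$ such that
\[
\sum_kb_{n,k}=c\,n^{m-\beta}\gamma^n(1+o(1)).
\]
Let $Y_n$ be the random variable with $\Pr(Y_n=k)$ proportional to $b_{n,k}$. Then $Y_n$ has mean $d/2$ and variance $vn+O(1)$, and uniformly in $k$,
\[
\Pr(Y_n=k)=\frac1{\sqrt{2\pi vn}}\Big(e^{-(k-n/2)^2/(2vn)}+o(1)\Big).
\]
In particular, the Betti numbers of $X_n/\fS_n$ are asymptotically normal.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:fourier} with $\tau=\tau_*=1$. By~\eqref{eq:llt}, $Y_n$ is concentrated around $n\alpha(1)$. By Poincar\'e duality it is symmetric about $d/2$. Hence $\alpha(1)=1/2$, and all the assertions follow.
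\end{proof}

\section{Log-concavity}\label{sec:lc}

Since $v(\tau)>0$, $\alpha(0^+)=0$ and $\alpha(1)=1/2$, the function $\alpha$ is an increasing bijection from $(0,1]$ to $(0,1/2]$. By Lemma~\ref{lem:regzero} and continuity, $\alpha(\tau)\asymp v(\tau)\asymp\tau$ on $(0,1]$.

\begin{thm}\label{thm:lc}
Let $X_n$ be $\M_{0,n}$, $\M_{0,n+1}$ or $\PP^1[n]$, and let $\mu$ be a fixed partition with $\ell$ parts. There is $n_0$ such that, for all $n\ge n_0$, the multiplicity $b_{n,k}$ is positive exactly when $\ell\le k\le d-\ell$, and
\[
b_{n,k}^2\ge b_{n,k-1}\,b_{n,k+1}\qquad\text{for every }k .
\]
In particular, the even Betti numbers of $X_n/\fS_n$ are log-concave for all large $n$. Moreover, if $k\to\infty$ with $k\le n/2$, and $\tau$ is defined by $\alpha(\tau)=k/n$, then
\begin{equation}\label{eq:gap}
1-\frac{b_{n,k-1}\,b_{n,k+1}}{b_{n,k}^2}\sim\frac{1}{nv(\tau)}\asymp\frac1k .
\end{equation}
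\end{thm}

\begin{proof}
Consider any sequence of pairs $(n,k)$ with $k\to\infty$ and $k\le n/2$. Then $N=n\tau\asymp k\to\infty$. Every subsequence has a further subsequence along which $\tau$ converges to some $\tau_*\in[0,1]$. Along it Lemma~\ref{lem:fourier} applies with $a=k$, and gives $b_{n,k}>0$ and~\eqref{eq:gap}. So both hold along the whole sequence, the first one eventually.

It follows that there is $k_0$ such that positivity and strict log-concavity hold whenever $k_0\le k\le n/2$. By Poincar\'e duality it remains to treat each of the finitely many values $k<k_0$, for $n$ large.

For these $k$ the assertion on positivity follows from Lemmas~\ref{lem:small}(i) and~\ref{lem:fixed}. If $k\le\ell$, then $b_{n,k-1}=0$ and the inequality is trivial. If $k>\ell$, Lemma~\ref{lem:fixed} gives
\[
\frac{b_{n,k}^2}{b_{n,k-1}b_{n,k+1}}\longrightarrow\frac{D_\mu(k)^2}{D_\mu(k-1)D_\mu(k+1)}\cdot\frac{r_k}{r_{k+1}},
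\]
where
\[
r_k=\Big(1+\frac1k\Big)^{k+1}\frac{k^{\beta-1/2}}{(k+1)^{\beta+1/2}} .
\]
By the hook-content formula, $D_\mu(k)$ is a product of linear factors that are positive for $k\ge\ell$. So the first quotient in the limit is at least $1$.

The factor $(1+1/k)^{k+1}$ is strictly decreasing. The other factor of $r_k$ is decreasing for $k\ge\beta-1/2$. Hence the limit exceeds $1$, except possibly when $\beta=5/2$ and $k=1$. In that case $\ell=0$, and the inequality is Lemma~\ref{lem:small}(ii).
\end{proof}

\section{Computing the constants}\label{sec:const}

By~\eqref{eq:Phiy} the singularity is characterised by $tA=1$, that is, by $x=1$. Substituting this into~\eqref{eq:closed} and eliminating $F^{[1]}$ as in~\eqref{eq:K}, we find that $\rho=\rho(t)$ satisfies
\[
\log(1+t+t\rho)+\frac{t\log t}{1-t}+\sum_{i\ge2}\frac{t+\dots+t^{i-1}}{i}\,F(\rho^i,t^i,0)=0 .
\]
Only symmetry terms occur in the sum, and they converge geometrically. Omitting the sum gives the singularity of the exponential generating function in the labelled case.

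We truncate
\[
F(z,t,0)=z+tz^3+(t+t^2)z^4+(t+2t^2+t^3)z^5+(t+3t^2+3t^3+t^4)z^6+\cdots,
\]
solve the equation at $t=1$, and differentiate it twice. This gives the values in Table~\ref{tab:const}. The decimals are numerical approximations, and no proof above depends on them.

\begin{table}[htb]
\begin{tabular}{l|c|c}
 & Labelled & Unlabelled\\ \hline\hline
Growth rate & $1/(e-2)\approx1.392$ & $\gamma\approx2.652$\\
Variance per point & $(3-e)/(6(e-2))\approx0.065$ & $v\approx0.151$
\end{tabular}
\medskip
\caption{Constants for $X_n$ (with the total Betti number divided by $n!$) and for $X_n/\fS_n$.}\label{tab:const}
\end{table}

\end{document}
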